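# A short proof of the density of Axiom A for analytic unimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Kozlovski's theorem that Axiom A is dense among unimodal maps in the $C^\omega(\Delta)$ topology, and hence in every $C^k$ topology. Finitely renormalizable maps take up most of the original proof. Here they are handled by one real inequality and the argument principle, without quasiconformal maps.

## 1. Introduction

**1.1. The density theorem.** Let $X$ be a compact interval. A smooth map $f:X\to X$ is *unimodal* if its only critical point $c$ is an interior turning point. We take $c$ to be a maximum and assume $f(\partial X)\subset\partial X$. The last convention is removed in §5.4.

**Definition 1.1.** The map $f$ satisfies *Axiom A* if it has finitely many hyperbolic attracting cycles and is uniformly expanding off their basins.

Call a point *attracted* if it lies in the basin of a hyperbolic attracting cycle. Axiom A is an open property. By Mañé's theorem, it holds for a $C^2$ map once all cycles are hyperbolic and $c$ is attracted.

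Write $C^\omega(\Delta)$ for the real functions on $X$ that extend holomorphically to its complex $\Delta$-neighborhood. We prove the main theorem of [Koz2] in the following form.

**Theorem A.** *For every $\Delta>0$, Axiom A is dense among the unimodal maps in $C^\omega(\Delta)$. More precisely, every analytic unimodal map becomes a unimodal Axiom A map after adding a real polynomial that is as small as we wish on a prescribed disk.*

Density in $C^k$, $1\le k\le\infty$, and the description of structurally stable maps follow as in [Koz2, §1.1].

Call a real polynomial $v$ *admissible* if $v|_{\partial X}=0$ and $v'(c)=0$. Theorem A follows quickly from the next statement.

**Theorem B.** *Let $f$ be an analytic unimodal map with $f''(c)\ne0$ and $f(c)\notin\partial X$, all of whose cycles are hyperbolic. There is an admissible $v$ such that the critical point of $f+tv$ is attracted for some arbitrarily small real $t$.*

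**1.2. Historical remarks.** Density of hyperbolicity in the real quadratic family is due to Graczyk and Świątek [GS] and to Lyubich [Lyu2]. Building on their work, Kozlovski proved Theorem A. Avila, Lyubich and de Melo [ALM] gave another approach through the lamination by hybrid classes. Kozlovski, Shen and van Strien [KSS] treated multimodal maps. All three papers use quasiconformal rigidity for finitely renormalizable maps.

Two recent preprints revisit the ingredients. Smania [Sma] proves density in the families $|x|^\ell+c$ by a long real argument. Levin [Lev] simplifies the complex bounds for bounded combinatorics. Neither addresses Theorem A.

**1.3. Strategy of the proof.** As in [Koz2], we treat infinitely renormalizable, finitely renormalizable and nonrecurrent critical points separately. The simplification is in the second case.

There, [Koz2] shows that combinatorial classes are analytic varieties. This requires complex bounds, exponential decay of geometry, polynomial-like maps with cusps, holomorphic motions adapted to the cusps, rigidity of box mappings, and zero area of Julia sets. We use none of these, and we neither need nor reprove the statement about varieties. Our argument has three steps.

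1. We find one nice interval whose central domain is relatively very small (§2). This is a weak form of decay of geometry [Lyu1], [GSS], [She]. The idea of deriving it from the growth of a normalized derivative along the critical orbit is Shen's.
2. We construct a polynomial perturbation that sweeps the critical value across a whole puzzle piece and barely moves the other pieces (§3). Mergelyan's theorem is used to build a transverse direction in [ALM]. Families with this sweeping property are studied in [DH] and [Lyu4].
3. We show that the parameter pieces of this family shrink (§4.2). The divergent series is that of Branner–Hubbard and Yoccoz [BH], [Hub]. Since our box mappings have a fixed range, counting zeros suffices to transfer it to the parameter plane.

For infinitely renormalizable maps we follow [Koz2, §4.1]. Like that paper, we quote the complex bounds of [LvS] and the rigidity of real quadratic polynomials (§5.1). Some input of the latter kind is unavoidable: by continuity of straightening, Theorem A for large $\Delta$ implies density in the quadratic family.

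**1.4. Expansion and cross-ratio estimates.** Let $f$ be as in Theorem B, and let $B_0$ be the union of the immediate basins of its attracting cycles. The hyperbolic metric of an interval $M=(a,b)$ has density
$$\rho_M(x)=\frac{b-a}{(x-a)(b-x)}.$$
We use three standard results.

**(R1)** There are finitely many attracting cycles and no wandering intervals [dMvS, Ch. IV]. Hence the points that are attracted or eventually mapped to $c$ are dense. Also, diffeomorphic pullbacks of a short interval disjoint from $B_0$ are uniformly short [Koz1, §5].

**(R2)** For each neighborhood $U$ of $c$ there are $C$ and $\theta>1$ such that $|Df^k(x)|\ge\theta^k/C$ whenever $x,\dots,f^{k-1}(x)\notin U\cup B_0$ (Mañé; [dMvS, Theorem III.5.1]).

**(R3)** There is $C$ such that every diffeomorphism $f^k:M\to M'$ with $M'\cap B_0=\emptyset$ satisfies
$$\rho_{M'}(f^kx)\,|Df^k(x)|\ge e^{-C|M'|^2}\rho_M(x).$$
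Its inverse has uniformly bounded distortion on the middle half of $M'$ [Koz1, Theorem B and Lemma 2.2].

**1.5. Kneading sequences and nice intervals.** The *kneading sequence* lists the signs of $f^k(c)-c$, $k\ge1$. It is constant along any path of maps on which $c$ is never periodic. If it is eventually periodic, the critical orbit converges to a cycle. So it is not eventually periodic when $c$ is recurrent and nonperiodic, as we assume in this subsection.

An interval around $c$ is *symmetric* if its endpoints have the same image. A closed symmetric interval is *restrictive* if some iterate maps it into itself with a single turning point. The map is *infinitely renormalizable* if it has arbitrarily short restrictive intervals, and *finitely renormalizable* otherwise. The kneading sequence determines which case occurs.

An open symmetric interval $T$ is *nice* if the orbit of $\partial T$ never enters $T$. Its *landing domains* are the components of the set of points outside $T$ whose orbits enter $T$. The first entry map sends each of them diffeomorphically onto $T$.

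The *central domain* $T'\subset T$ is the component containing $c$ of the domain of the first return map. All iterates $f^k(\partial T')$, $k\ge1$, lie outside $T$. In particular $T'$ is nice.

## 2. Decay of geometry

In §§2 and 3, $f$ is as in Theorem B and is finitely renormalizable, with $c$ recurrent and nonperiodic.

We use the analytic coordinate $z=\operatorname{sgn}(x-c)\sqrt{f(c)-f(x)}$. Then $c=0$ and
$$f(z)=h(z^2),$$
where $h^{-1}(z)=f(c)-x(z)$ is univalent near $X$. The perturbation $f-\lambda v$ of the original map becomes $h(z^2+\lambda v)$.

Periodic points accumulate at the recurrent point $0$. Using the point of a cycle closest to $0$, choose a nice interval $T_0$ with a periodic endpoint. Take it so short that $\overline T_0$ misses $B_0$ and $f(\overline T_0)$ and contains no restrictive interval. The cycle is then repelling.

Let $T_{n+1}$ be the central domain of $T_n=(-t_n,t_n)$, and let $s_n$ be the first return time of $0$ to $T_n$. If $s_n$ were bounded, $\bigcap\overline T_n$ would be restrictive. So $s_n\to\infty$, and by recurrence $t_n\to0$.

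**Theorem 2.1.** $\liminf t_{n+1}/t_n=0$.

On $T_{n+1}$ write $f^{s_n}(x)=\phi_n(x^2)$. Here $\phi_n:W_n\to T_n$ is a diffeomorphism, and $h(W_n)$ is the landing domain containing $f(0)$. The interval $W_n$ contains $0$ and has right endpoint $t_{n+1}^2$.

Let $d_n$ be the distance from $0$ to the union of the landing domains of $T_n$ that contain $f(0),\dots,f^{s_n-1}(0)$. We shall study
$$\Phi_n=d_n\inf_{W_n}|\phi_n'|.$$

Call $n$ a *jump* if $s_n>s_{n-1}$. Fix consecutive jumps $n<m$, and put $g=f^{s_n}$ and $H=(-d_n,d_n)$. The critical orbit visits $T_{n-1}\setminus T_n$ before time $s_n$, so
$$T_n\subset H\subset T_{n-1}.$$
Also $g(0)\in T_{m-1}\setminus T_m$.

For $0\le j<m-n$, the map $g^j$ sends each component of $T_{n+j}\setminus\overline T_{n+j+1}$ diffeomorphically onto a component of $T_n\setminus\overline T_{n+1}$. Given a point of the critical orbit in the former set, we call $g^j$ followed by the first return to $T_n$ its *block*. The intermediate points of a block are farther from $0$ than its starting point.

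**Lemma 2.2.** *A composition of successive blocks starting at $x\in T_i\setminus T_{i+1}$, $n\le i<m$, maps some interval $M$ with $x\in M\subset T_i\setminus T_{i+1}$ diffeomorphically onto $H$.*

◁ Since $T_n\subset H$, it suffices to treat one block, and we may assume $j=0$. Let $l$ be the return time of $x$ to $T_n$, and let $M_k$ be the component of $f^{-(l-k)}(H)$ containing $f^k(x)$.

The forward images of $\partial T_n$ avoid $H$, so $M_k$ misses $\partial T_n$ for $k<l$. Thus $M_0\subset T_n$, the intervals $M_1,\dots,M_{l-1}$ miss $T_n$, and $f^{l-1}:M_1\to H$ is a diffeomorphism.

It remains to show that $M_0$ misses $\partial T_{n+1}$. By the definition of $d_n$, the only positive time at which the orbit of $\partial T_{n+1}$ can lie in $H$ is $s_n$. So otherwise $l=s_n$ and $M_1$ meets $h(W_n)$. By injectivity, $h(W_n)$ is then the whole preimage of $T_n$ in $M_1$. This gives $x\in T_{n+1}$, which is false. ▷

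*Proof of Theorem 2.1.* Suppose that $t_{n+1}/t_n\ge\varepsilon>0$ for all $n$. Then at every jump
$$\Phi_n\le t_{n-1}\cdot\frac{2t_n}{t_{n+1}^2}\le\frac2{\varepsilon^3}.\tag{2.1}$$

Let $n<m$ be as above and put $r=t_m/t_n$. By (R1) and (R3), a diffeomorphism $f^k$ or $f^k\circ h$ onto a subinterval of $H$ multiplies hyperbolic lengths by at least $\sigma$, where $\sigma<1$ tends to $1$ as $n\to\infty$. The hyperbolic length of $T_m$ in $H$ is at most
$$2\log\frac{1+r}{1-r}\le\frac{4r}{1-r}.\tag{2.2}$$

The orbit of $g(0)$ up to its first entry into $T_m$ is a succession of blocks. By Lemma 2.2, $\phi_m$ therefore extends to a diffeomorphism from a subinterval of $W_{m-1}\subset(-\infty,t_m^2)$ onto $H$. In that subinterval, $(0,t_{m+1}^2)$ has hyperbolic length at least $\varepsilon^2$. So (2.2) bounds $r$ away from $0$.

The closest approach of this orbit to $0$ before it enters $T_m$ occurs at the start of a block. Let $L$ and $L^*$ be the landing domains of $T_m$ containing $g(0)$ and this closest point. Up to sign, $L^*=(d_m,d^*)$ for some $d^*$. We have
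$$\phi_m=G_2\circ G_1\circ\phi_n,\qquad G_1:L\to L^*,\quad G_2:L^*\to T_m,$$
where $G_1$ and $G_2$ are compositions of blocks, and $G_1$ may be the identity.

The family of landing domains is disjoint and symmetric, so $|G_1(x)|\le|x|$ on $L$. Since $G_1$ maps a subinterval of $T_n$ onto $T_n$,
$$|G_1'(x)|\ge\sigma\frac{\rho_{T_n}(x)}{\rho_{T_n}(G_1x)}\ge\sigma\qquad(x\in L).$$

As a function of $x^2$, the map $G_2$ sends a subinterval of $(t_m^2,t_n^2)$ onto $H$. Hence on $L^*$
$$\frac{2d_n|G_2'(x)|}{d_n^2-G_2(x)^2}\ \ge\ \sigma\,\frac{2|x|(t_n^2-t_m^2)}{(x^2-t_m^2)(t_n^2-x^2)}\ \ge\ \sigma\,\frac{1+r}{1-r}\cdot\frac2{|x|}.\tag{2.3}$$
The second step uses $(x^2-t_m^2)(t_n^2-x^2)\le x^2(t_n-t_m)^2$.

We use (2.3) twice. Since $|G_2|\le rd_n$ on $L^*$, it gives
$$|G_2'|\ge\sigma(1+r)^2d_n/d^*.$$
Integrating it over $L^*$ and using (2.2) gives
$$\log\frac{d^*}{d_m}\le\frac{2r}{\sigma(1+r)}.$$
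Therefore
$$\frac{\Phi_m}{\Phi_n}\ge\sigma^2(1+r)^2\exp\Big(-\frac{2r}{\sigma(1+r)}\Big).$$
Now $\log(1+r)>r/(1+r)$, the ratio $r$ stays in a compact subset of $(0,1]$, and $\sigma\to1$. So $\Phi$ grows geometrically along the jumps, contrary to (2.1). □

## 3. A family of box mappings

Let $\mathbb D$ be the unit disk and $\Lambda_0=\{|\lambda|<1/100\}$. We shall choose an interval $I$ among the $T_n$ and rescale $z$ so that $I=(-1,1)$. For an admissible polynomial $v$, viewed as a function of $z$, put
$$Q_\lambda(z)=z^2+\lambda v(z),\qquad f_\lambda=h\circ Q_\lambda .$$
In the original coordinate, $f_\lambda$ is $f+tv$ with $t$ a fixed nonzero real multiple of $\lambda$.

**Theorem 3.1.** *For suitable $I$ and $v$, there are countably many points $w_j\in(-1/100,1)$ and univalent maps $\psi_{j,\lambda}:10\mathbb D\to\mathbb C$, holomorphic in $\lambda\in\Lambda_0$, with the following properties.*

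- **(a)** *The sets $U_{j,\lambda}=\mathbb D\cap Q_\lambda^{-1}(\psi_{j,\lambda}(\mathbb D))$ are pairwise disjoint. On $U_{j,\lambda}$, the map $F_\lambda=\psi_{j,\lambda}^{-1}\circ Q_\lambda$ is an iterate of $f_\lambda$ whose order depends only on $j$. The map $F_0$ extends the first return map to $I$.*
- **(b)** *Each $F_\lambda:U_{j,\lambda}\to\mathbb D$ has degree two and is proper, jointly in $\lambda$. Its only possible critical point is $0$, and $Q_\lambda(0)=\lambda$.*
- **(c)** *$|z^2-w_j|<(1-w_j)/10$ on $U_{j,\lambda}$.*
- **(d)** *If $0\in U_{j,0}$, then $\psi_{j,\lambda}(\mathbb D)\subset\frac12\Lambda_0$ for all $\lambda$.*
- **(e)** *The orbit of $\partial I$ under $f_\lambda$ is finite and independent of $\lambda$.*

The rest of this section proves the theorem.

**3.1. Complex extension of the branches.** Fix a closed rectangle $\Omega$, symmetric about $\mathbb R$ and with $X$ in its interior, near which $h^{-1}$ is univalent. Fix $\varepsilon\in(0,1/4)$ so small that $\Omega$ contains the $2\varepsilon|X|$-neighborhood of $X$ and
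$$2\varepsilon\,\sup_\Omega|(h^{-1})'|\,\sup_{h^{-1}(X)}|h'|\le10^{-3}.\tag{3.1}$$
These conditions are unaffected by rescaling.

Take $T=T_n$ and $I=T_{n+1}$. Let $E$ be the forward orbit of $\partial I$, including $\partial I$. It is finite and falls onto a repelling cycle. Put $\delta(z)=\operatorname{dist}(z,E)$. For a landing domain $L$ of $I$, let $\chi_L:I\to L$ be the inverse of the first entry map, and put $x_L=\chi_L(0)$.

**Lemma 3.2.** *For a suitable $n$, every $\chi_L$ extends univalently to the disk with diameter $20I$, and $|\chi_L-x_L|\le\varepsilon\delta(x_L)$ there.*

◁ By Theorem 2.1 we can make $\kappa=|I|/|T|$ arbitrarily small. Since $f(E)$ is forward invariant and misses $T$, the pullbacks of $T$ along the orbit of $L$ miss $E$, and hence miss $I$. So $\chi_L$ extends diffeomorphically to $T$, and $\chi_L(T)\cap E=\emptyset$. By (R3),
$$|\chi_L(20I)|\le C\kappa\,\delta(x_L),\qquad|\chi_L(20I)|\le C|L|,$$
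with $C$ independent of $n$ and $L$. The landing domains are disjoint, so
$$|20I|^2+\sum_L|\chi_L(20I)|^2=O(\kappa).$$
Now apply Lemma 5.1. ▷

Fix this $I$, small enough that the disk with diameter $20I$ lies in $\Omega$, and rescale it to $(-1,1)$. From now on, constants may depend on $I$. Since $\delta(x_L)\le|x_L|-1$, the disks $B_L=D(x_L,2\varepsilon\delta(x_L))$ lie in
$$Y=\{z\in\Omega:\ |\operatorname{Im}z|\le|\operatorname{Re}z|-1\}.$$

**3.2. The perturbation.**

**Lemma 3.3.** *For every $\eta>0$ there is an admissible $v$ such that*
$$v(0)=1,\qquad |v|\le5|1-z^2|\ \text{ on }\overline{\mathbb D},\qquad |v|\le\eta\delta^2\ \text{ on }Y.$$

◁ Polynomials here are taken in the original coordinate, which is univalent on $\Omega$. Let $\Pi$ be a real polynomial with double zeros on $E\cup\partial X$ and no other zeros.

The set $\overline{\mathbb D}\cup Y$ is a disk with two convex sets attached at $\pm1$, so its complement is connected. The function equal to $(1-z^2)^3/\Pi$ on $\overline{\mathbb D}$ and to $0$ on $Y$ is continuous, and holomorphic in the interior. By Mergelyan's theorem it is a uniform limit of polynomials $p$, which we may symmetrize to be real.

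Put $v=\Pi p$ for a close enough $p$. A small affine correction of $p$ gives $v(0)=1$ and $v'(0)=0$. ▷

**Lemma 3.4.** *If $\eta$ is small, there are maps $\chi_{L,\lambda}:10\mathbb D\to B_L$, holomorphic in $(\lambda,z)\in\Lambda_0\times10\mathbb D$, such that $\chi_{L,0}=\chi_L$ and $f_\lambda\circ\chi_{L,\lambda}=\chi_{f(L),\lambda}$. Here $\chi_{I,\lambda}=\mathrm{id}$.*

◁ Consider landing domains $L_k$ with $f(L_k)=L_{k-1}$ and $L_0=I$. Take $z_0\in10\mathbb D$, and put $z_k=\chi_{L_k}(z_0)$ and $\delta_k=\delta(x_{L_k})\asymp\delta(z_k)$ for $k\ge1$. The constants below are independent of these choices and of $\eta$. By (R2) and Koebe's distortion theorem, $|Df^i(z_k)|\ge\theta^i/C$ for $i\le k$.

We first show that
$$\sum_{i=0}^{k-1}\frac{\delta_{k-i}^2}{|Df^i(z_k)|}\le C\delta_k.\tag{3.2}$$
Fix a small neighborhood of $E$. Up to the first exit of the orbit of $z_k$ from it, linearization at the repelling cycle shows that $\delta_{k-i}$ grows geometrically and $|Df^i(z_k)|\asymp\delta_{k-i}/\delta_k$. So these terms sum to $O(\delta_k)$. At the exit, the derivative is at least $1/(C\delta_k)$, and afterwards it grows exponentially. This bounds the remaining terms.

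We now construct a backward orbit $\tilde z_k$ of $z_0$ under $f_\lambda$ with
$$e_k:=|\tilde z_k-z_k|\le\sqrt\eta\,\delta_k .$$
Suppose this is done up to $k-1$. Invariance of $E$ gives $e_{k-1}\le C\sqrt\eta\,\delta_k$. So the $f$-preimage $\zeta$ of $\tilde z_{k-1}$ near $z_k$ satisfies
$$|\zeta-z_k|\le e_{k-1}/|f'(z_k)|+C\eta\delta_k^2.$$
On $D(z_k,\varepsilon\delta_k)\subset B_{L_k}$ we have $|v|\le4\eta\delta_k^2$ and $|z+\zeta|\ge2$. By Rouché's theorem, the equation $z^2+\lambda v(z)=\zeta^2$ has exactly one solution $\tilde z_k$ in this disk. It depends holomorphically on $(\lambda,z_0)$, and
$$e_k\le e_{k-1}/|f'(z_k)|+C\eta\delta_k^2.$$
Iterating from $e_0=0$ and using (3.2), we get $e_k\le C\eta\delta_k$. For small $\eta$ this closes the induction. Set $\chi_{L_k,\lambda}(z_0)=\tilde z_k$. ▷

**3.3. Proof of Theorem 3.1.** Enumerate the landing domains that meet $f(I)$ as $L_j$. Put $\psi_{j,\lambda}=h^{-1}\circ\chi_{L_j,\lambda}$ and $w_j=h^{-1}(x_{L_j})<1$. The maps $\psi_{j,\lambda}$ have left inverses, so they are univalent.

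The $f_\lambda$-orbit of a point of $\chi_{L,\lambda}(\mathbb D)$ runs through $B_L,B_{f(L)},\dots$ and then enters $\mathbb D$ for the first time. The entry time and the signs of the real parts along the way determine $L$. This gives disjointness and proves (a). Property (e) holds because $v$ vanishes on $E$.

Since $h(1)\in E$, (3.1) gives
$$|\psi_{j,\lambda}-w_j|\le10^{-3}(1-w_j).\tag{3.3}$$
This implies (d). It also implies $w_j>-1/100$, because $\psi_{j,0}(I)$ meets $[0,1)$. On $\overline{\mathbb D}$ we have
$$|Q_\lambda(z)-z^2|\le|1-z^2|/20.\tag{3.4}$$
Hence $|Q_\lambda(z)-z^2|\le|1-Q_\lambda(z)|/19$, which together with (3.3) gives (c).

The convex domain $\Sigma=\{|1-w|+2|w|<2\}$ contains $\Lambda_0$ and all the disks in (3.3). If $w\in\Sigma$ and $|z|=1$, then $|1-z^2|<3|z^2-w|$. By (3.4) and Rouché's theorem, $Q_\lambda-w$ has two zeros in $\mathbb D$ and none on $\partial\mathbb D$. So $Q_\lambda:\mathbb D\cap Q_\lambda^{-1}(\Sigma)\to\Sigma$ is proper of degree two, jointly in $\lambda$. Its domain is connected because it contains the critical point $0$, and simply connected by the maximum principle. By Riemann–Hurwitz there is no other critical point. This proves (b). □

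## 4. Density in the $C^\omega$ topology

We prove Theorem B in §§4.1–4.3. We may assume that $c$ is not attracted under $f$, so in particular it is not periodic.

**4.1. The case of an infinitely renormalizable map.** Let $a$ be the left endpoint of $X$. Choose an admissible $v$ such that $f+v$ is $C^2$-close to $a+\epsilon(f-a)$, with $\epsilon>0$ small. All the maps $f_t=f+tv$, $0\le t\le1$, are unimodal with nondegenerate critical point $c$, and $f_1(c)<c<f(c)$.

It suffices to show that $c$ is periodic for arbitrarily small $t$. If not, let $[0,\tau)$ be the maximal interval of this form in $[0,1]$ on which the kneading sequence is that of $f$. The critical point of $f_\tau$ is not periodic, since otherwise nearby kneading sequences would be eventually periodic. So $f_\tau$ also has the kneading sequence of $f$. Hence $0<\tau<1$, and $f_\tau$ is infinitely renormalizable.

We now use the results (Q1)–(Q3) stated in §5.1. By (Q1), some $f_\tau^p$ has a real quadratic-like restriction $F_\tau$ with connected Julia set. After slightly shrinking its range, we obtain a holomorphic family of quadratic-like maps $F_t=f_t^p$ for complex $t$ near $\tau$.

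The straightening of $F_\tau$ is an infinitely renormalizable real polynomial. So $F_\tau$ maps some closed interval $J\ni c$ into its interior, and $c\notin f_\tau^i(J)$ for $0<i<p$. Both properties persist for real $t$ near $\tau$. For these $t$, the Julia set of $F_t$ is therefore connected, and the kneading sequences of $f_t$ and $F_t$ determine each other.

By (Q2), $F_t$ is hybrid equivalent to $F_\tau$ for real $t<\tau$ close to $\tau$. By (Q3) this holds for all $t$ near $\tau$. So the kneading sequence stays constant beyond $\tau$, a contradiction.

**4.2. The case of a finitely renormalizable map.** Take the family of Theorem 3.1, and define $j_m$ by $F_0^m(0)\in U_{j_m,0}$.

A *piece of depth $m$* is a component of $F_0^{-m}(\mathbb D)$. Pieces are topological disks, and any two are nested or disjoint. The map $F_0$ sends a piece of positive depth onto a piece, with degree two if it contains $0$ and degree one otherwise. Let $C_m$ be the piece of depth $m$ containing $0$. For $m\ge1$, let $2N_m$ be the degree of $F_0^m:C_m\to\mathbb D$.

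**Lemma 4.1.** $\sum_m1/N_m=\infty$.

◁ Call $C_m$ a *child* of $C_n$ if $F_0^{m-n}$ maps $C_m$ onto $C_n$ with degree two. A piece has at most one parent. We show that each $C_n$ has at least two children. The $k$th generation below $C_0=\mathbb D$ then has at least $2^k$ members, each of degree $2^k$, and the lemma follows.

Let $s$ be the first return time of $0$ to $C_n$. A deeper piece containing a point outside $C_n$ misses $C_n$, so $C_{n+s}$ is a child.

Put $g=F_0^s|C_{n+s}$. There is a least $k\ge1$ with $g^k(0)\notin C_{n+s}$. Otherwise, as $g$ is even with one turning point on the interval $C_{n+s}\cap\mathbb R$, the closed convex hull of the points $\pm g^k(0)$ would be a restrictive interval in $\overline T_0$.

Let $s'$ be the first return time of $g^k(0)$ to $C_n$, and let $B$ be the piece of depth $n+s'$ containing $g^k(0)$. Then $B$ and $C_{n+s}$ are distinct domains of the first return map to $C_n$, so they are disjoint.

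Put $m=n+ks+s'$. Between times $0$ and $m-n$, the images of $C_m$ meet $C_n$ only at the times $is$, $1\le i\le k$. If such an image contained $0$, then $g^{k-i}(0)$ would lie in $B\cap C_{n+s}$. So $C_m$ is a second child. ▷

We pass to the parameter plane. Put $\xi_0=0$ on $\Lambda_0$. Inductively, let $\Lambda_{m+1}$ be the component containing $0$ of
$$\{\lambda\in\Lambda_m:\ \xi_m(\lambda)\in U_{j_m,\lambda}\},$$
and put $\xi_{m+1}(\lambda)=F_\lambda(\xi_m(\lambda))$ on it.

**Lemma 4.2.** *For $m\ge1$, the domain $\Lambda_m$ is simply connected and $\xi_m:\Lambda_m\to\mathbb D$ is proper.*

◁ We argue by induction. We have $\Lambda_{m+1}\Subset\Lambda_m$, by (d) if $m=0$, and by (c) and properness of $\xi_m$ otherwise. Hence $|\xi_{m+1}|\to1$ at $\partial\Lambda_{m+1}$, which is properness.

Write $\psi_\lambda=\psi_{j_m,\lambda}$ and $q(\lambda)=Q_\lambda(\xi_m(\lambda))$. Koebe's theorems give
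$$\psi_\lambda(\mathbb D)\subset D\big(\psi_\lambda(0),2|\psi_\lambda'(0)|\big)\subset\psi_\lambda(10\mathbb D).$$
A Jordan curve in $\Lambda_{m+1}$ bounds a disk in $\Lambda_m$. The maximum principle for $(q(\lambda)-\psi_\lambda(0))/\psi_\lambda'(0)$ shows that $\psi_\lambda^{-1}(q(\lambda))$ is defined on this disk. A second application shows that it has modulus less than $1$ there. So the disk lies in $\Lambda_{m+1}$. ▷

**Lemma 4.3.** *The ratio $\deg\xi_m/N_m$ does not increase with $m$.*

◁ Define $G_{1,\lambda}=\psi_{j_0,\lambda}^{-1}$ on $\psi_{j_0,\lambda}(\mathbb D)$, and $G_{m+1,\lambda}=F_\lambda\circ G_{m,\lambda}$ on $G_{m,\lambda}^{-1}(U_{j_m,\lambda})$. Then
$$\xi_m(\lambda)=G_{m,\lambda}(\lambda)\qquad(\lambda\in\Lambda_m).$$
By (b), $G_{m,\lambda}$ is proper over $\mathbb D$, jointly in $\lambda$, and the components of its domain are disks.

For $\lambda\in\Lambda_{m-1}$, its critical values are among $\xi_1(\lambda),\dots,\xi_{m-1}(\lambda)$. So, locally in $\lambda$, it is an unbranched covering over a fixed annulus adjacent to $\partial\mathbb D$. Each component of its domain contains exactly one component of the preimage of that annulus. Hence the components neither merge nor split as $\lambda$ varies, and they keep their degrees.

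Since $\Lambda_{m-1}$ is simply connected, the component containing $0$ at $\lambda=0$ has a single-valued continuation $P_m(\lambda)$, of degree $N_m$. For $\lambda\in\Lambda_m$, continuity gives $\lambda\in P_m(\lambda)$ and $P_{m+1}(\lambda)\subset P_m(\lambda)$.

Let $A_{m,\lambda}$ be the monic polynomial of degree $N_m$ whose roots are the zeros of $G_{m,\lambda}$ in $P_m(\lambda)$. The function $a_m(\lambda)=A_{m,\lambda}(\lambda)$ is holomorphic on $\Lambda_{m-1}$. On $\Lambda_m$ it differs from $\xi_m$ by a nonvanishing factor, so it has $\deg\xi_m$ zeros there.

By (c), choose $r<1$ with $U_{j_k,\lambda}\subset r\mathbb D$ for all $k\le m$ and all $\lambda$. For $\lambda\in\Lambda_m$, the critical values of $G_{m,\lambda}$ lie in $r\mathbb D$. So
$$K(\lambda)=\{w\in P_m(\lambda):\ |G_{m,\lambda}(w)|\le r\}$$
is a closed topological disk. It contains all zeros and poles of the rational function
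$$A_{m+1,\lambda}^{N_m}\big/A_{m,\lambda}^{N_{m+1}},$$
which equals $1$ at $\infty$. This function thus has a unique logarithm outside $K(\lambda)$ vanishing at $\infty$. The logarithm is continuous in $(\lambda,w)$, because a path from $w$ to $\infty$ that avoids $K(\lambda)$ still does so for nearby parameters.

If $|\xi_m(\lambda)|>r$, then $\lambda\notin K(\lambda)$, and we may set $w=\lambda$. So $a_{m+1}^{N_m}/a_m^{N_{m+1}}$ has a continuous logarithm outside a compact subset of $\Lambda_m$. By the argument principle, $a_{m+1}$ has exactly $(N_{m+1}/N_m)\deg\xi_m$ zeros in $\Lambda_m$. Of these, $\deg\xi_{m+1}$ lie in $\Lambda_{m+1}$. ▷

We can now finish this case. The round annulus
$$\tfrac1{10}<\frac{|w-w_{j_m}|}{1-w_{j_m}}<\tfrac12$$
lies in $\mathbb D$ and has modulus $\mu=(\log5)/2\pi$. By (c), the map $\xi_m^2$ carries every path from $\Lambda_{m+1}$ to $\partial\Lambda_m$ across it. Pulling back its extremal metric shows that these paths have extremal length at least $\mu/(2\deg\xi_m)$.

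The sets $\Lambda_m\setminus\Lambda_{m+1}$ are disjoint, so these bounds add. By Lemmas 4.1 and 4.3 their sum is infinite. A segment is at finite extremal distance from $\partial\Lambda_0$, so $\bigcap\Lambda_m$ contains no segment.

Thus every segment $[0,\epsilon]$ leaves some $\Lambda_m$. At the first exit parameter, an iterate of $0$ equals $\pm1$. By (e), the kneading sequence there is eventually periodic, so it differs from that of $f$. Hence the critical point is periodic for some $\lambda\in[0,\epsilon]$.

**4.3. The case of a Misiurewicz map.** Let $c$ be nonrecurrent; the argument here is the usual one. By (R1), choose points $y^-<c<y^+$, each attracted or eventually mapped to $c$, such that $[y^-,y^+]$ contains no $f^k(c)$ with $k\ge1$. They have continuations with the same property under small admissible perturbations.

Fix an open neighborhood $U\Subset(y^-,y^+)$ of $c$. By (R2), the compact set $K$ of points that are not attracted and never enter $U$ is uniformly expanding.

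Let $f_t=f+tv$ and $c_k(t)=f_t^k(c)$, and suppose that $c$ is not attracted for any small $t$. Then $c_k(t)$ never meets $y^\pm(t)$, so it stays outside $U$ for $k\ge1$. Entering $U$ and being attracted are open conditions. Hence, for small $t$, all these points lie in any prescribed neighborhood of $K$. It follows that
$$|Df_t^k(c_1(t))|\ge\theta^k/C,$$
with $C$ and $\theta>1$ independent of $v$. By the chain rule,
$$c_{n+1}'(t)=Df_t^n(c_1(t))\sum_{k=0}^n\frac{v(c_k(t))}{Df_t^k(c_1(t))}.$$
Choose an admissible $v$ with $v(c)=1$, so small on $X\setminus U$ that the sum always exceeds $1/2$. Then $|c_n'|\to\infty$ uniformly on an interval of parameters. This is impossible, since $c_n(t)\in X$. Theorem B is proved. □

**4.4. Proof of Theorem A.** For odd $k$, choose a polynomial $p_k$ that vanishes on $\partial X$ and whose derivative is $(c-x)^k$ times a polynomial positive on $X$. Let $k$ be the order of vanishing of $f'$ at $c$. Replacing $f$ by $f-sp_k+s'p_1$ with $0<s'\ll s\ll1$, we may assume $f''(c)\ne0$ and $f(c)\notin\partial X$.

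Fix a closed disk centered on $\mathbb R$ whose interior contains $X$ and the prescribed disk. Let $\mathcal B$ be the closure of the admissible polynomials in the supremum norm on it. A small ball $\mathcal U$ around $f$ in $f+\mathcal B$ consists of unimodal maps with the two properties just arranged.

By Lemma 5.2, maps whose cycles are all hyperbolic are dense in $\mathcal U$. Theorem B, applied to one of them, shows that the open set of maps in $\mathcal U$ with attracted critical point is nonempty. By Lemma 5.2 again, this set contains an Axiom A map. Since Axiom A is open, the perturbation can be taken to be a polynomial. □

## 5. Appendix

**5.1. Quadratic-like maps.** These results are used only in §4.1.

A *quadratic-like map* is a proper holomorphic map $U\to U'$ of degree two between topological disks $U\Subset U'$. A *hybrid equivalence* is a quasiconformal conjugacy near the filled Julia sets whose dilatation vanishes almost everywhere on them. A quadratic-like map with connected Julia set is hybrid equivalent to a unique polynomial $z^2+a$, its *straightening*. For a real map, $a$ is real and the conjugacy can be chosen real [DH].

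**(Q1)** An infinitely renormalizable analytic unimodal map with nondegenerate critical point has an iterate with a real quadratic-like restriction around $c$ whose Julia set is connected [LvS].

**(Q2)** Two infinitely renormalizable real polynomials $z^2+a$ with the same kneading sequence coincide [GS], [Lyu2].

**(Q3)** In a holomorphic family of quadratic-like maps over a disk, the parameters in a given hybrid class with connected Julia set form an analytic subset [DH, Ch. II]; see also [Lyu3, Theorem 4.11]. If this subset contains a segment, it is therefore the whole disk.

**5.2. Geodesic neighborhoods.** The next estimate is a version of one in [dFdM]. We include its proof. Here $f=h(z^2)$, before rescaling.

**Lemma 5.1.** *There is $\gamma>0$ with the following property. Suppose that $f:J_i\to J_{i-1}$ is a diffeomorphism of open intervals for $1\le i\le k$, and that $\sum_{i=0}^k|J_i|^2<\gamma$. Then $f^{-k}:J_0\to J_k$ extends univalently to the disk with diameter $J_0$, and the image has diameter at most $2|J_k|$.*

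◁ For $J=(a,b)$ put $\vartheta_J(z)=\big|\arg\frac{z-a}{b-z}\big|$. The sets $\{\vartheta_J<\vartheta\}$ are the hyperbolic neighborhoods of $J$ in $(\mathbb C\setminus\mathbb R)\cup J$. For $\vartheta=\pi/2$ we get the round disk, and for $\vartheta=2\pi/3$ a set of diameter less than $2|J|$.

An inverse branch of $f$ is $\pm\sqrt{h^{-1}}$. By the Schwarz lemma, the square root does not increase $\vartheta$. The map $h^{-1}$ changes it by at most $|\operatorname{Im}u(z)|$, where
$$u(z)=\log\frac{(h^{-1}z-h^{-1}a)/(z-a)}{(h^{-1}z-h^{-1}b)/(z-b)}.$$
The function $u$ is real on $X$ and is $O(|J|)$ on a fixed complex neighborhood of $X$. So $|\operatorname{Im}u|\le C|J||\operatorname{Im}z|\le C|J|^2$ on $\{\vartheta_J<2\pi/3\}$. For small $\gamma$, the total increase of $\vartheta$ is less than $\pi/6$. ▷

**5.3. Removing neutral cycles.**

**Lemma 5.2.** *Maps whose cycles are all hyperbolic are dense in the ball $\mathcal U$ of §4.4.*

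◁ Having no neutral cycle of period at most $n$ is an open condition. By Baire's theorem, it suffices to show that it is dense.

Let $g$ vary by admissible polynomials of a large fixed degree. Their values and derivatives along an interior neutral cycle of period $k\le n$ can be prescribed freely. So $(g,x)\mapsto(g^k(x)-x,\,Dg^k(x))$ is a submersion wherever $x$ is an interior neutral point of least period $k$. These pairs form a submanifold of codimension two, whose projection to the space of maps has measure zero. The boundary fixed point is neutral only on a hyperplane. ▷

**5.4. The boundary convention.** Suppose that $f(\partial X)\subset\partial X$ is not required. After the first step of §4.4, add a small positive constant to get $f(X)\subset\operatorname{int}X$. Then drop the condition $v|_{\partial X}=0$ from the definition of admissibility.

The real results apply to a smooth unimodal extension of $f$ that obeys the convention. In §§2 and 3, keep only the landing domains that meet the critical orbit, since no others are used in §4.2. If $T_0$ is short, (R1) shows that these domains and their extensions stay in $\operatorname{int}X$. The proof is otherwise unchanged.
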